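\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
\Large\bfseries On the Separation of Core and Crustal Fields\\ for a Globally Magnetized Crust
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
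\end{center}

{\footnotesize
\noindent\textbf{Abstract.}
Satellites record the sum of the magnetic fields of the Earth's core and crust. Baratchart and Gerhards showed that the two can be separated if the crustal magnetization is known on an open set. We treat a three-dimensional crust whose magnetization is known nowhere. It consists of an arbitrary static remanent part and of a part induced, according to the full magnetostatic equations, by an unknown time-dependent core field. We prove that the exterior field alone determines a generic susceptibility $\chi\in H^s$, $s\ge8$, at every depth, provided that the covariance of the core field has a power-law lower bound. The core and crustal fields are then determined up to one static field, which is exactly the ambiguity caused by remanence. For induced magnetizations the separation is complete. In mathematical terms, a generic coefficient of the conductivity equation is determined by the mere \emph{set} of exterior fields of buried sources, without knowledge of which source produces which field. The statement fails for a spherically layered crust.

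\medskip\noindent\textbf{Keywords.} Separation of Sources, Geomagnetic Field, Induced Magnetization, Calder\'on Problem, Unknown Sources

\medskip\noindent\textbf{AMS Subject Classification.} 31B20, 35A27, 35R30, 86A22, 86A25
\par}

\section{Introduction}

The internal part of the geomagnetic field has two origins: electric currents in the core and magnetized rocks in the crust. Field models split the measured sum at a fixed spherical harmonic degree or by means of statistical priors \cite{HL}. Some extra information is indispensable, because every core field can be imitated by a suitable magnetization. Building on \cite{BHLSW,Ge}, Baratchart and Gerhards \cite{BG} proved that the ambiguity disappears if the magnetization, modeled as a vector field on a sphere, vanishes or is known on an open set. Whether this applies to the Earth is left open there. The goal of the present paper is to achieve separation for a crust that may be magnetized everywhere and whose magnetization is known nowhere.

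Two physical facts take the place of localization. Much of the crustal magnetization is induced by the ambient field, and the core field changes with time. Lesur and Gubbins \cite{LG} used this secular variation to distinguish induced from remanent sources, after subtracting a model of the core field. When the core field is itself unknown, time dependence does not single it out, since the induced field varies as well and conceals the small scales of the core signal \cite{HOTH}.

We write $\BB_R$ and $\Sp_R$ for the open ball and the sphere of radius $R$ about the origin, and fix $0<R_1<R_0<R_2$. The core is $\BB_{R_1}$. The crust is a nonempty open set $\Omega\subset\BB_{R_0}$ with $\overline\Omega\cap\overline{\BB_{R_1}}=\emptyset$, e.g., a spherical shell. Outside the core, the magnetic field is $-\nabla\Phi$ with $\Phi=\Phi_{core}+\Phi_{crust}$. The core potential is represented by a density $h$ of mean zero,
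\begin{equation}\label{eq:core}
\Phi_{core}(x)=\frac1{4\pi}\int_{\Sp_{R_1}}\frac{h(y)}{|x-y|}\dd S(y).
\end{equation}
The crust has a susceptibility $\chi$ and a remanent magnetization $\M$, both zero outside $\Omega$, so that
\begin{equation}\label{eq:crust}
\Phi_{crust}(x)=\frac1{4\pi}\int_\Omega\big(\M-\chi\nabla\Phi\big)(y)\cdot\frac{x-y}{|x-y|^3}\dd y .
\end{equation}
The inducing field in \eqref{eq:crust} is the total field, so neither a thin-shell nor a Born approximation is made. With the permeability $\mu=1+\chi$, the two formulas amount to
\begin{equation}\label{eq:pde}
-\nabla\cdot(\mu\nabla\Phi)=h\,\delta_{\Sp_{R_1}}-\nabla\cdot\M\quad\text{in }\R^3,\qquad \lim_{|x|\to\infty}\Phi(x)=0 .
\end{equation}
The density $h=h_t$ depends on the epoch $t$, whereas $\chi$ and $\M$ do not.

\begin{prob}\label{prob}
Suppose that $\Phi$ is known on $\Sp_{R_2}$ at all epochs, while $h_t$, $\chi$ and $\M$ are unknown. Do these data determine $\Phi_{core}$ and $\Phi_{crust}$? Do they determine $\chi$?
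\end{prob}

We answer both questions under two hypotheses on the true Earth. The core field must be \emph{rich}: the covariance matrix of the spherical harmonic coefficients of $h_t$ is bounded below by some negative power of the degree. The susceptibility $\chi\in H^s$, $s\ge8$, must be \emph{rough}: at no point of $\Omega$ and in no direction does it have half a derivative more. The second condition is generic. Theorem \ref{thm:main} states that any other model with the same data, rich and rough or not, has the same susceptibility and the same time-varying core and crustal fields. If the magnetization is purely induced, or if just its remanent part is known along one channel through the crust, then the static fields agree too (Corollary \ref{cor:sep}). Neither the condition on $\chi$ nor the one on the remanence can simply be omitted (Section \ref{sec:shell}).

Earlier uniqueness results on susceptibilities assume a known inducing field and a localized thin crust \cite{Ge}, or concern a collection of anomalies detected through the change they cause in a reference field \cite{DLL}. The linearization of Problem \ref{prob} at $\chi=0$ has an infinite-dimensional nullspace even if all core fields are known. This goes back to Runcorn \cite{Ru}, and the nullspace has been computed by Kova\v{c} and Smoli\'c \cite{KS}. Our result is therefore a nonlinear effect.

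Problem \ref{prob} is also a version of Calder\'on's problem. In the classical version \cite{SU,KSU}, and in its counterpart for geomagnetic induction \cite{HRT}, both the input and the response are measured. Passive imaging dispenses with the input, but typically relies on spatially uncorrelated sources \cite{HLOS,HoL} or on sources outside the receivers \cite{MH}. Here the equation is static, the covariance is unknown and has no prescribed structure, and all sources lie behind the medium. We know of no earlier uniqueness theorem in this situation.

Section \ref{sec:aux} contains the definitions and the tools that we quote. In Section \ref{sec:est} we derive an inequality which replaces the orthogonality relation of Calder\'on's problem. Section \ref{sec:transport} applies it to the complex geometrical optics solutions of Sylvester and Uhlmann \cite{SU}, expanded to three terms, and obtains three transport equations that depend holomorphically on a parameter. In Section \ref{sec:sep} we show that the third of them is incompatible with roughness, and deduce separation. Section \ref{sec:conc} discusses the limitations of the result. Two technical lemmas are proved in the appendices.

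\section{Notation and Auxiliary Results}\label{sec:aux}

We put $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and denote the $L^2$-based Sobolev spaces by $H^m$. Dot products and pairings are bilinear. A real number $s\ge8$ and a probability space $(T,\nu)$ of epochs are fixed throughout. The latter may be a time interval or a statistical ensemble.

\begin{defi}\label{def:model}
Let $\X^s$ be the space of real $\chi\in H^s(\R^3)$ that vanish outside $\Omega$, and $H^{-1}_\diamond$ the space of real $h\in H^{-1}(\Sp_{R_1})$ with $\jp{h,1}=0$. An \emph{Earth model} is a triple
\[
(\chi,\M,h)\in\X^s\times L^2(\Omega,\R^3)\times L^2(T,H^{-1}_\diamond)\quad\text{with}\quad\mu=1+\chi>0 .
\]
We write $\bar h=\int_Th_t\dd\nu(t)$, and $\Phi[\chi,\M,h_t]$ for the solution of \eqref{eq:pde} at epoch $t$.
\end{defi}

Densities in $H^{-1}_\diamond$ produce exactly the core potentials that have no monopole term and have a trace in $L^2(\Sp_{R_1})$. Equation \eqref{eq:pde} is uniquely solvable, by the Lax--Milgram lemma applied to $\nabla\cdot(\mu\nabla\Phi_{crust})=\nabla\cdot(\M-\chi\nabla\Phi_{core})$. Its solution depends linearly and continuously on $(\M,h_t)$.

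\begin{defi}\label{def:rich}
We call $h$ \emph{rich} if there are $C,N>0$ such that, for all $g\in C^\infty(\Sp_{R_1})$ of mean zero,
\begin{equation}\label{eq:rich}
\|g\|^2_{H^{-N}(\Sp_{R_1})}\le C\int_T|\jp{h_t-\bar h,g}|^2\dd\nu(t).
\end{equation}
\end{defi}

This holds, e.g., if the spherical harmonic coefficients of $h_t$ are uncorrelated and their variances decay like a power of the degree. Assumptions of this type are customary in statistical models of the secular variation (cf.\ \cite{CP}). Richness requires infinitely many epochs, but not a long record. An example on $T=[0,1]$ is $h_t=\sum_{j\ge1}j^{-1}\cos(j\pi t)Y_j$, where the $Y_j$ are the nonconstant orthonormal spherical harmonics, listed by increasing degree.

For $x_0\in\R^3$ and $\eta_0\ne0$, we write $u\in H^m(x_0,\eta_0)$ if $\jp{\eta}^m\widehat{\varphi u}(\eta)$ is square integrable on an open cone containing $\eta_0$, for some $\varphi\in C_c^\infty$ with $\varphi(x_0)\ne0$. If one cutoff and one cone serve for all $m$, then $u$ is \emph{smooth at} $(x_0,\eta_0)$.

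\begin{defi}\label{def:rough}
We call $\chi\in\X^s$ \emph{rough} if $\chi\notin H^{s+1/2}(x,\eta)$ for all $x\in\Omega$ and $\eta\ne0$.
\end{defi}

\begin{lem}\label{lem:generic}
The rough functions form a residual subset of $\X^s$. If $\chi_0$ is rough and $\chi\in\X^s$ is arbitrary, then $\chi+\eps\chi_0$ is rough for all but countably many $\eps\in\R$.
\end{lem}

\begin{proof}
There are countably many nonzero real $\varphi_j\in C^\infty_c(\Omega)$ and open cones $\Gamma_j$ such that $\chi$ fails to be rough if and only if one of the seminorms $\|\jp\eta^{s+1/2}\widehat{\varphi_j\chi}\|_{L^2(\Gamma_j)}$ is finite. Each seminorm is lower semicontinuous on $\X^s$. It is unbounded on the bounded sequence $n^{-s}\varphi_j(x)\cos(n\eta_j\cdot x)$, $n\in\mathbb N$, where $\eta_j\in\Gamma_j$. Hence the linear subspace on which it is finite is meagre. The line $\chi+\R\chi_0$ meets each of these subspaces at most once.
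\end{proof}

The next statement is Rauch's lemma \cite{Ra}. Like microlocal elliptic regularity, it holds uniformly for families of functions that satisfy its hypotheses uniformly.

\begin{lem}\label{lem:rauch}
If $\frac32<m\le m'<2m-\frac32$, then $H^m_{loc}(\R^3)\cap H^{m'}(x_0,\eta_0)$ is closed under multiplication.
\end{lem}

We also need an elementary case of the calculus with nonsmooth symbols of \cite{BR}, which is proved in Appendix \ref{app:A}. As usual, $w(x,D)u=(2\pi)^{-3}\int e^{ix\cdot\eta}w(x,\eta)\hat u(\eta)\dd\eta$.

\begin{lem}\label{lem:calc}
Let $m>\frac52$ and $u\in H^{m-1}(\R^3)$.
\begin{itemize}
\item[(a)] If $w\in H^m(\R^3)$, and $\psi$ is smooth on $\R^3\setminus\{0\}$ and positively homogeneous of degree zero, then
\[
\|\psi(D)(wu)-w\,\psi(D)u\|_{H^m}\le C\|\psi\|_{C^1(\Sp_1)}\|w\|_{H^m}\|u\|_{H^{m-1}} .
\]
\item[(b)] Let $\eta\mapsto w(\cdot,\eta)$ be smooth from $\R^3\setminus\{0\}$ to $H^m(\R^3)$ and positively homogeneous of degree zero. If $w(x_0,\eta_0)\ne0$ and $w(x,D)u$ is of class $H^m$ near $x_0$, then $u\in H^m(x_0,\eta_0)$.
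\end{itemize}
\end{lem}

Finally, put $r=s-2\ge6$ and $q=\mu^{-1/2}\Delta\mu^{1/2}$. Then $q\in H^r(\R^3)$, $\supp q\subset\overline\Omega$, and
\begin{equation}\label{eq:liou}
(\Delta-q)(\mu^{1/2}V)=\mu^{-1/2}\,\nabla\cdot(\mu\nabla V).
\end{equation}
Both operators have the unique continuation property \cite[Sec.~17.2]{Ho}. The basic estimate of \cite{SU}, applied to a function and its derivatives of order at most two, gives the following.

\begin{lem}\label{lem:SU}
Let $R>0$, and let $\zeta\in\mathbb C^3$ satisfy $\zeta\cdot\zeta=0$, with $|\zeta|$ sufficiently large. For each $f\in H^2(\BB_R)$, the equation $(\Delta-q)(e^{\zeta\cdot x}u)=e^{\zeta\cdot x}f$ has a solution in $\BB_R$ with $\|u\|_{H^2(\BB_R)}\le C|\zeta|^{-1}\|f\|_{H^2(\BB_R)}$.
\end{lem}

\section{An Estimate for Products of Solutions}\label{sec:est}

In this section and the next, $(\chi,\M,h)$ and $(\chi',\M',h')$ are Earth models such that
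\begin{equation}\label{eq:data}
\Phi[\chi,\M,h_t]=\Phi[\chi',\M',h_t']\quad\text{on }\Sp_{R_2},\ \text{for a.e. }t\in T .
\end{equation}
We assume that $h$ is rich and that $\chi\ne\chi'$. Roughness is not needed yet.

Put $Q=q-q'$. The compactly supported function $\mu^{1/2}-\mu'^{1/2}$ is annihilated by $\Delta-q$ off $\supp Q$. By unique continuation, $Q\neq0$, and $\mu=\mu'$ outside any closed ball containing $\supp Q$. After a rotation and a dilation, which affect none of our hypotheses, we have
\begin{equation}\label{eq:norm}
e_1=(1,0,0)\in\supp Q\subset\overline{\BB_1},\qquad \supp(\mu-\mu')\subset\overline{\BB_1},\qquad R_1<1 .
\end{equation}
Choose $\lambda>1$ so close to $1$ that
\[
c=\tfrac12\big(\lambda+R_1^2/\lambda\big)<1,
\]
and note that $c>R_1$. Let $B$ be a ball about the origin whose radius lies strictly between $1$ and $\lambda$. For a solution $V$ of $\nabla\cdot(\mu'\nabla V)=0$ in $B$, let $Z=Z[V]$ be the solution of
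\begin{equation}\label{eq:Z}
\nabla\cdot(\mu\nabla Z)=\nabla\cdot\big((\mu'-\mu)\nabla V\big)\quad\text{in }\R^3
\end{equation}
that vanishes at infinity. Both $V$ and $Z$ are harmonic near $\overline{\BB_{R_1}}$. The data enter this section and the next only through the following lemma.

\begin{lem}\label{lem:recip}
There is a constant $C$ such that $\|Z-Z(0)\|_{H^{-N}(\Sp_{R_1})}\le C\|V\|_{H^1(\Sp_{R_1})}$ for all such $V$.
\end{lem}

\begin{proof}
Put $g_t=h_t-\bar h$ and $g_t'=h'_t-\bar h'$, as well as $\Psi=\Phi[\chi,0,g_t]$ and $\Psi'=\Phi[\chi',0,g_t']$. Subtracting from \eqref{eq:data} its mean over $T$, we get $\Psi=\Psi'$ on $\Sp_{R_2}$. By the maximum principle, unique continuation and \eqref{eq:norm}, the difference $\Psi'-\Psi$ is supported in $\overline{\BB_1}$. We may therefore test
\[
-\nabla\cdot\big(\mu'\nabla(\Psi'-\Psi)\big)=(g'_t-g_t)\delta_{\Sp_{R_1}}+\nabla\cdot\big((\mu'-\mu)\nabla\Psi\big)
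\]
against $V$, and the left-hand side contributes zero. Testing \eqref{eq:Z} against $\Psi$ as well, we find
\[
\jp{g_t'-g_t,V}=\int(\mu'-\mu)\nabla\Psi\cdot\nabla V\dd x=\jp{g_t,Z}=\jp{g_t,Z-Z(0)} .
\]
Since $Z(0)$ is the mean of $Z$ over $\Sp_{R_1}$, the claim follows from \eqref{eq:rich} and $g'-g\in L^2(T,H^{-1}_\diamond)$.
\end{proof}

To carry this information from the core to the crust we use a logarithmic Carleman weight, as in \cite{KSU}. The points $p=(R_1^2/\lambda)e_1$ and $p^*=\lambda e_1$ are inverse with respect to $\Sp_{R_1}$. Set
\[
\rho(x)=\frac{|x-p|}{|x-p^*|}.
\]
Then $\rho=R_1/\lambda$ on $\Sp_{R_1}$. Moreover, $|x-p|^2-|x-p^*|^2=2|p-p^*|(x_1-c)$. Hence $\rho\le1$ exactly on $\{x_1\le c\}$, and the inequalities $1-\rho^{-2}\le2\log\rho\le\rho^2-1$ read
\begin{equation}\label{eq:logrho}
\frac{|p-p^*|(x_1-c)}{|x-p|^2}\le\log\rho(x)\le\frac{|p-p^*|(x_1-c)}{|x-p^*|^2}.
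\end{equation}
The next lemma is a conformal image of the classical Carleman estimate with weight $|x|^{-l}$. Its proof is given in Appendix \ref{app:B}.

\begin{lem}\label{lem:carl}
Let $\mathbf q$ be a bounded, compactly supported, scalar or matrix valued function that vanishes near $p$, and let $K_0\subset\R^3\setminus\{p,p^*\}$ be compact. There is an $l_0\in\mathbb N$ such that the following holds for all integers $l\ge l_0$ and all $f$ supported in $K_0$ with $|f|\le\rho^l$.
\begin{itemize}
\item[(a)] The equation $(\Delta-\mathbf q)u=f$ has a solution in $\R^3\setminus\{p^*\}$ with $|u|\le C_Kl^{3/2}\rho^l$ on every compact $K\subset\R^3\setminus\{p,p^*\}$. The constant $C_K$ is independent of $l$ and $f$.
\item[(b)] Any solution in $\R^3$ that vanishes near $p$ and tends to zero at infinity obeys the same bounds.
\end{itemize}
\end{lem}

We come to the main result of this section. The trivial bound for the integral below is $Ce^{\sigma}$, so the point is that $c<1$.

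\begin{prop}\label{prop:est}
There are $R>1$ and $C,M,\tau_*>0$ with the following property. Let $\tau\ge\tau_*$ and $0\le\sigma\le\tau/2$. Suppose that, in $\BB_{R+1}$,
\[
(\Delta-q')v'=0,\quad|v'|\le e^{\tau x_1},\qquad(\Delta-q)v=0,\quad|v|\le e^{-(\tau-\sigma)x_1}.
\]
Then $\big|\int Q\,v'v\dd x\big|\le C\tau^Me^{c\sigma}$.
\end{prop}

\begin{proof}
We write $F\prec G$ if $F\le C\tau^CG$, with $C$ independent of $\tau,\sigma,v,v'$ and of the index $l$ below. After multiplication by constants, we may assume instead that
\[
|v'|\le e^{\tau(x_1-c)},\qquad|v|\le e^{-(\tau-\sigma)(x_1-c)},
\]
and we have to show $|\int Qv'v|\prec1$. Interior elliptic estimates on balls of radius comparable to $1/\tau$ show that bounds by such exponentials, or by $\rho^l$ with $l=O(\tau)$, pass from a solution to its derivatives of order at most three, in the sense of $\prec$.

By \eqref{eq:logrho}, there is a $\Lambda>0$ with $\Lambda\log\rho\ge x_1-c$ on $\overline B\cap\{x_1\ge c\}$. Put $L=\lceil\Lambda\tau\rceil$. Again by \eqref{eq:logrho}, we can fix $R>\lambda+1$ such that, for large $\tau$,
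\begin{equation}\label{eq:Sigma}
\rho^L\le e^{\tau(x_1-c)_+/2}\quad\text{on}\quad\Sigma=\{x\in\overline{\BB_R}:\ x_1\le c\ \text{ or }\ |x|\ge R-1\}.
\end{equation}
Fix also radii $|p|<R''<R'<R_1$, and set $A=\overline B\setminus\BB_{R''}$ and $A_1=\overline{\BB_1}\setminus\BB_{R'}$.

\smallskip
\emph{Step 1: decomposition of $v'$.} Let $\kappa(x_1)$ be a cutoff at scale $1/\tau$, equal to $1$ for $x_1\le c$ and to $0$ for $x_1\ge c+1/\tau$. The function $f=\mathbf 1_B\,(\Delta-q')(\kappa v')$ is supported in $\overline B\cap\{c\le x_1\le c+1/\tau\}$, where $\rho\ge1$, and $|f|\prec1$. For $l_0\le l\le L$, Lemma \ref{lem:carl}(a) provides $u_l$ with $(\Delta-q')u_l=f$ in $B$ and $|u_l|\prec\rho^l$ on $A$. We write
\begin{equation}\label{eq:dec}
v'=(\kappa v'-u_{l_0})+\sum_{l=l_0}^{L-1}(u_l-u_{l+1})+\big((1-\kappa)v'+u_L\big).
\end{equation}
Each of these $O(\tau)$ terms is a solution $w$ of $(\Delta-q')w=0$ in $B$ such that
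\begin{equation}\label{eq:piece}
|w|\prec\rho^l\ \text{ on }A,\quad\text{for some }l\in\{l_0,\dots,L\}.
\end{equation}
For the last term this follows from the choice of $\Lambda$. For the others, use that $\rho$ and $1/\rho$ are bounded on $A$.

\smallskip
\emph{Step 2: the estimate for one term.} Let $w$ be as in \eqref{eq:piece}, and put $V=\mu'^{-1/2}w$ and $Z=Z[V]$. The derivatives of $V$ up to order three are $\prec\rho^l$ on $A_1$. Since $\rho$ is constant on $\Sp_{R_1}$, Lemma \ref{lem:recip} and Poisson's formula give
\begin{equation}\label{eq:incore}
|\nabla Z|+|\nabla^2Z|\prec(R_1/\lambda)^l\quad\text{on }\BB_{R_1-1/\tau}.
\end{equation}
We divide \eqref{eq:Z} by $\mu$, differentiate, and use \eqref{eq:liou}. The field $U=\mu^{1/2}\nabla Z$ then satisfies
\[
(\Delta-q+\nabla^2\log\mu)\,U=\mu^{1/2}\,\nabla\Big(\mu^{-1}\nabla\cdot\big((\mu'-\mu)\nabla V\big)\Big),
\]
where $\nabla^2$ is the Hessian. The right-hand side is supported in $A_1$ and is $\prec\rho^l$. Now multiply $U$ by a cutoff that equals $0$ on $\BB_{R_1-2/\tau}$ and $1$ outside $\BB_{R_1-1/\tau}$. On the transition shell, $\rho^l$ is comparable to $(R_1/\lambda)^l$ because $l=O(\tau)$. By \eqref{eq:incore}, the commutator term is thus $\prec\rho^l$ too, and it is supported in $A_1$. Lemma \ref{lem:carl}(b) yields $|\nabla Z|\prec\rho^l$ on $\Sigma\setminus\BB_{R_1-1/\tau}$. Together with \eqref{eq:Sigma} and \eqref{eq:incore}, this gives $|\nabla Z|\prec e^{\tau(x_1-c)_+/2}$ on $\Sigma$.

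A point of $\Sigma$ with $x_1\le c$ is joined to the origin by a segment in $\Sigma\cap\{x_1\le c\}$. Any other point of $\Sigma$ is joined to $\{x_1=c\}$ by a meridian in $\Sigma$ along which $x_1$ decreases. Integrating along these paths, we obtain
\begin{equation}\label{eq:Zbound}
|Z-Z(0)|\prec e^{\tau(x_1-c)_+/2}\quad\text{on }\Sigma .
\end{equation}

\smallskip
\emph{Step 3: integration by parts.} By \eqref{eq:dec} and linearity, \eqref{eq:Zbound} holds for $V=\mu'^{-1/2}v'$ and $Z=Z[V]$. Define
\[
z=\mu^{1/2}\big(Z-Z(0)\big)+(\mu^{1/2}-\mu'^{1/2})V .
\]
The second summand is supported in $\overline{\BB_1}$, so $z$ obeys the bound \eqref{eq:Zbound}. In $B$ we have $z=\mu^{1/2}(V+Z-Z(0))-v'$. Hence \eqref{eq:liou} and \eqref{eq:Z} show that $(\Delta-q)z=Qv'$ in $\R^3$.

Take a cutoff $\vartheta$ that equals $1$ on $\BB_{R-1}\cap\{x_1\ge c\}$, is supported in $\BB_R\cap\{x_1\ge c-1/\tau\}$, and has first and second derivatives $\prec1$. Then $\nabla\vartheta$ is supported in $\Sigma\cap\{x_1\ge c-1/\tau\}$. As $\tau-\sigma\ge\tau/2$, we get
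\[
\Big|\int\vartheta\,Qv'v\dd x\Big|=\Big|\int z\,(2\nabla\vartheta\cdot\nabla v+v\Delta\vartheta)\dd x\Big|\prec1 .
\]
Finally, $(1-\vartheta)Q$ is supported in $\{x_1\le c\}$, where $|v'v|\le e^{\sigma(x_1-c)}\le1$.
\end{proof}

\section{Transport Equations with a Holomorphic Parameter}\label{sec:transport}

For $\omega\in\mathbb C/2\pi\mathbb Z$, we set
\[
\zeta=\zeta(\omega)=(1,\,i\cos\omega,\,i\sin\omega),\qquad X=\zeta\cdot\nabla,\qquad P=q-\Delta,\qquad P'=q'-\Delta .
\]
A dot above a symbol denotes $\partial_\omega$. In particular, $\dot X=\dot\zeta\cdot\nabla$. One has $\zeta\cdot\zeta=0$ and
\begin{equation}\label{eq:frame}
\nabla u\cdot\nabla w=Xu\,\partial_1w+\partial_1u\,Xw-Xu\,Xw-\dot Xu\,\dot Xw .
\end{equation}
With $x_\perp=(x_2,x_3)$ and $\xi\in\R^2$, we further put
\[
\sigma=\sigma(\omega,\xi)=-\xi_1\cos\omega-\xi_2\sin\omega,\qquad b_0=e^{\sigma x_1-i\xi\cdot x_\perp},
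\]
so that $Xb_0=0$.

\begin{defi}
A function of $(\omega,\xi)$ is \emph{negligible} if there are $C,\gamma>0$ such that its modulus is at most $C\jp\xi^Ce^{(1-\gamma)\sigma}$ whenever $\omega$ is real and $\sigma\ge0$.
\end{defi}

For real $\omega$, the operator $X$ is a Cauchy--Riemann operator in the planes parallel to $\re\zeta$ and $\im\zeta$. Compactly supported extension followed by the planar Cauchy transform gives a right inverse $\mathcal C$ of $X$. It is bounded on every $H^m(\BB_{R+1})$, $m\ge0$, uniformly in $\omega$. We define
\[
a_0=1,\qquad a_{j+1}=\mathcal C(P'a_j),\qquad b_{j+1}=-b_0\,\mathcal C(b_0^{-1}Pb_j),\qquad j=0,1 .
\]
Then $Xa_{j+1}=P'a_j$ and $Xb_{j+1}=-Pb_j$. For $j=1,2$, the norms of $a_j$ and $b_j/b_0$ in $H^{r+2-2j}(\BB_{R+1})$ are $O(1)$ and $O(\jp\xi^{2j})$, respectively. In particular,
\begin{equation}\label{eq:bj}
|b_j|\le C\jp\xi^{2j}e^{\sigma x_1}.
\end{equation}

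\begin{lem}\label{lem:I}
The following three integrals are negligible:
\[
I_0=\int Qb_0\dd x,\qquad I_1=\int Q(a_1b_0+b_1)\dd x,\qquad I_2=\int Q(a_2b_0+a_1b_1+b_2)\dd x .
\]
\end{lem}

\begin{proof}
Let $\tau\ge C_0\jp\xi^3$ with $C_0$ large, so that $\tau\ge\tau_*$ and $0\le\sigma\le|\xi|\le\tau/2$. The recursions give
\begin{align*}
P'\Big(e^{\tau\zeta\cdot x}\sum_{j=0}^2\frac{a_j}{(2\tau)^j}\Big)&=e^{\tau\zeta\cdot x}\,\frac{P'a_2}{(2\tau)^2},\\
P\Big(e^{-\tau\zeta\cdot x}\sum_{j=0}^2\frac{b_j}{(2\tau)^j}\Big)&=e^{-(\tau-\sigma)\zeta\cdot x}\,\frac{e^{-\sigma\zeta\cdot x}Pb_2}{(2\tau)^2}.
\end{align*}
Since $r\ge6$, the function $P'a_2$ is bounded in $H^2(\BB_{R+1})$. The function $e^{-\sigma\zeta\cdot x}b_0$ is a plane wave with real frequency of size at most $2|\xi|$, so $e^{-\sigma\zeta\cdot x}Pb_2$ has norm $O(\jp\xi^8)$ in that space. By Lemma \ref{lem:SU} and the embedding $H^2\subset L^\infty$, there are solutions of $P'v'=0$ and $Pv=0$ in $\BB_{R+1}$ of the form
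\[
v'=e^{\tau\zeta\cdot x}\Big(\sum_{j=0}^2\frac{a_j}{(2\tau)^j}+O(\tau^{-3})\Big),\qquad
v=e^{-\tau\zeta\cdot x}\Big(\sum_{j=0}^2\frac{b_j}{(2\tau)^j}+O\big(\tau^{-3}\jp\xi^8e^{\sigma x_1}\big)\Big).
\]
Up to constant factors they satisfy the hypotheses of Proposition \ref{prop:est}. Therefore
\[
\Big|I_0+\frac{I_1}{2\tau}+\frac{I_2}{(2\tau)^2}\Big|\le C\big(\tau^Me^{c\sigma}+\tau^{-3}\jp\xi^8e^\sigma\big).
\]
Using this with $\tau$, $2\tau$ and $3\tau$, we get $|I_j|\le C(\tau^{M+2}e^{c\sigma}+\tau^{-1}\jp\xi^8e^\sigma)$ for $j=0,1,2$. It remains to choose $\tau=C_0\jp\xi^3e^{\gamma\sigma}$ with $\gamma=(1-c)/(M+3)$.
\end{proof}

Let $\A^m$ be the class of holomorphic maps $\omega\mapsto f(\cdot,\omega)$ from some strip $\{|\im\omega|<\eps\}\subset\mathbb C/2\pi\mathbb Z$ into $H^m(\R^3)$ whose values are supported in $\overline{\BB_1}$. We write $u\equiv w$ if $u=w$ on a half-space $\{x_1>c_*\}$, with $c_*<1$ independent of $\omega$. Strips may be narrowed without further mention.

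The next lemma turns negligibility into solvability of a transport equation. The way in which the maximum principle spreads an exponential gain is borrowed from \cite{DKSU}.

\begin{lem}\label{lem:div}
Let $m\ge\frac74$ and $f\in\A^m$. If $\int fb_0\dd x$ is negligible, then there is a $k\in\A^{m-1/8}$ with $Xk\equiv f$.
\end{lem}

\begin{proof}
A tilde denotes the Fourier transform in $x_\perp$. It turns $X$ into $\partial_1+\sigma$, so we set
\begin{equation}\label{eq:k1}
\tilde k(x_1,\xi,\omega)=-\int_{x_1}^\infty e^{\sigma(y-x_1)}\tilde f(y,\xi,\omega)\dd y .
\end{equation}
This is holomorphic in $\omega$ and vanishes for $x_1\ge1$. It can also be written as
\begin{equation}\label{eq:k2}
\tilde k=\int_{-\infty}^{x_1}e^{\sigma(y-x_1)}\tilde f\dd y-e^{\sigma(1-x_1)}G,\qquad G(\omega,\xi)=\int_{-1}^1e^{\sigma(y-1)}\tilde f\dd y=e^{-\sigma}\int fb_0\dd x .
\end{equation}
The task is to control $G$ where $\re\sigma>0$.

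Let $f$ be holomorphic on $\{|\im\omega|<3\eps\}$, and put $g(\xi)=\sup_{|\im\omega|\le\eps}\int|\tilde f|\dd y$. The mean value inequality in $\omega$ bounds $g^2$ by a multiple of the integral of $|\tilde f|^2$ over $|y|\le1$ and $|\im\omega|\le2\eps$. Hence $\jp\xi^mg\in L^2(\R^2)$. We have $|G|\le g$ if $\re\sigma\ge0$ and $|\im\omega|\le\eps$. If in addition $\omega$ is real, then $|G|\le C\jp\xi^Ce^{-\gamma\sigma}$ by assumption. For such $\omega$ and $0<\theta<1$, it follows that
\[
|G|\le g_1e^{-\theta\gamma\sigma},\qquad\text{where}\quad g_1=g+g^{1-\theta}\big(C\jp\xi^C\big)^\theta .
\]
We fix $\theta$ so small that $\jp\xi^{m-1/8}g_1\in L^2(\R^2)$. This is possible by H\"older's inequality, because
\[
\jp\xi^{m-1/8}g^{1-\theta}\jp\xi^{C\theta}=\big(\jp\xi^mg\big)^{1-\theta}\big(\jp\xi^{m+C-1/(8\theta)}\big)^\theta .
\]

For fixed $\xi=-|\xi|(\cos\alpha,\sin\alpha)\neq0$, write $\omega=\alpha+\omega_1+i\omega_2$ with $|\omega_1|\le\pi$. Then $\re\sigma=|\xi|\cos\omega_1\cosh\omega_2$. On each of the two rectangles $|\omega_1|<\frac\pi2$, $0<\pm\omega_2<\eps$, the function
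\[
\log|G|+\theta\gamma|\xi|\cos\omega_1\,\frac{\sinh(\eps-|\omega_2|)}{\sinh\eps}
\]
is subharmonic, and it is at most $\log g_1$ on the boundary. Consequently there is a $\gamma_1\in(0,1)$, independent of $\xi$, such that
\begin{equation}\label{eq:G}
|G|\le g_1e^{-\gamma_1\re\sigma}\qquad\text{if }\re\sigma\ge0\text{ and }|\im\omega|\le\eps/2 .
\end{equation}

Now let $\varphi(x_1)$ be smooth and supported in $(1-\gamma_1,3)$. We use \eqref{eq:k1} for $\re\sigma\le0$ and \eqref{eq:k2} for $\re\sigma>0$. In either case, the integral with variable endpoint is a convolution in $x_1$ with a kernel of modulus at most $1$, which may be truncated to $|x_1-y|\le4$. It thus acts on $f$ as a bounded Fourier multiplier, and its contribution to $\varphi k$ is bounded in $H^m$. By \eqref{eq:G}, the $j$-th $x_1$-derivative of the remaining term $\varphi e^{\sigma(1-x_1)}G$ is $O(\jp\xi^jg_1)$ for every $j$. So $\varphi k$ is bounded in $H^{m-1/8}(\R^3)$, uniformly for $|\im\omega|\le\eps/2$. Being bounded and weakly holomorphic, it is holomorphic with values in this space.

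In particular, $k$ is a continuous solution of $Xk=f$ in $\{x_1>1-\gamma_1\}$. For real $\omega$, it is holomorphic outside $\overline{\BB_1}$ along the planes parallel to $\re\zeta=e_1$ and $\im\zeta$, and it vanishes for $x_1>1$. Hence it vanishes outside $\overline{\BB_1}$. By analyticity in $\omega$, the same is true on the whole strip. If $\varphi=1$ on $[1-\gamma_1/2,2]$, then $\varphi k$ has all the required properties.
\end{proof}

The amplitudes $a_j$ and $b_j$ are not holomorphic in $\omega$. It is essential that they drop out of the following result.

\begin{prop}\label{prop:transport}
There are $k\in\A^{r-1/8}$, $k_2\in\A^{r-9/4}$ and $k_3\in\A^0$ such that
\begin{align}
Xk&\equiv Q,\label{eq:T1}\\
Xk_2&\equiv Qk-\Delta k,\label{eq:T2}\\
Xk_3&\equiv 2W\cdot\nabla q'+Qk_2-\Delta k_2-2q'(\partial_1k-Q),\qquad\text{where }W=k\,e_1+\dot k\,\dot\zeta .\label{eq:T3}
\end{align}
\end{prop}

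\begin{proof}
Identities that contain $a_j$ or $b_j$ are used for real $\omega$ only. Let $u$ be supported in $\overline{\BB_1}$. If $u$ is uniformly bounded and $u\equiv0$, then $\int ub_j$ is negligible by \eqref{eq:bj}. If $u\in H^2$, integration by parts gives
\begin{equation}\label{eq:parts}
\int(Xu)\,b_0\dd x=0,\qquad\int(Xu)\,b_{j+1}\dd x=\int(Pu)\,b_j\dd x .
\end{equation}

Since $I_0$ is negligible, Lemma \ref{lem:div} yields $k\in\A^{r-1/8}$ with \eqref{eq:T1}. By \eqref{eq:parts}, $I_1$ differs from $\int(Qa_1+Pk)b_0$ by a negligible term. As $Xa_1=q'$, we have
\[
Qa_1+Pk\equiv X(ka_1)+Qk-\Delta k .
\]
So Lemma \ref{lem:div} applies to $Qk-\Delta k\in\A^{r-17/8}$ and yields $k_2\in\A^{r-9/4}$ with \eqref{eq:T2}.

Now $Qa_1+Pk\equiv X(ka_1+k_2)$. Using \eqref{eq:parts} twice, we see that, up to negligible terms,
\[
I_2=\int Qa_2b_0\dd x+\int(Qa_1+Pk)\,b_1\dd x=\int\big(Qa_2+P(ka_1+k_2)\big)b_0\dd x .
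\]
From $X(ka_2)\equiv Qa_2+k(q'a_1-\Delta a_1)$ and $X(k_2a_1)\equiv(Qk-\Delta k)a_1+q'k_2$, we obtain
\[
Qa_2+P(ka_1+k_2)\equiv X(ka_2+k_2a_1)+Qk_2-\Delta k_2-2\nabla k\cdot\nabla a_1 .
\]
Differentiating \eqref{eq:T1} in $\omega$ gives $\dot Xk\equiv-X\dot k$. Hence \eqref{eq:frame} shows that
\begin{align*}
\nabla k\cdot\nabla a_1&\equiv Xk\,\partial_1a_1+X\dot k\,\dot Xa_1+q'(\partial_1k-Q)\\
&=X\big(k\,\partial_1a_1+\dot k\,\dot Xa_1\big)-W\cdot\nabla q'+q'(\partial_1k-Q).
\end{align*}
Let $f$ be the right-hand side of \eqref{eq:T3}. By the last three displays and \eqref{eq:parts}, $\int fb_0$ is negligible. As $f\in\A^{r-17/4}$ and $r-\frac{17}4\ge\frac74$, Lemma \ref{lem:div} provides $k_3$.
\end{proof}

\section{Separation of Core and Crustal Potentials}\label{sec:sep}

\subsection{Uniqueness}

We first record what happens when $\chi$ is known. The argument is that of \cite{BG}, with unique continuation in place of real analyticity. Call a compact set $K\subset\overline\Omega$ \emph{non-separating} if $\R^3\setminus(K\cup\overline{\BB_{R_1}})$ is connected. Examples are the empty set and a closed spherical shell from which a thin open radial channel has been removed.

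\begin{lem}\label{lem:static}
Let $h_0\in H^{-1}_\diamond$, and let $\M$ vanish outside a non-separating set $K$. If $\Phi[\chi,\M,h_0]=0$ on $\Sp_{R_2}$, then $h_0=0$.
\end{lem}

\begin{proof}
By the maximum principle and unique continuation, $\Phi$ vanishes off $K\cup\overline{\BB_{R_1}}$. Thus $\Phi_{core}=-\Phi_{crust}$ in a thin shell around the core. Since $\Phi_{crust}$ is harmonic near $\overline{\BB_{R_1}}$, the restriction of $\Phi_{core}$ to $\{|x|>R_1\}$ extends to an entire harmonic function that vanishes at infinity. It is therefore zero, and so are all spherical harmonic coefficients of $h_0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(\chi,\M,h)$ be an Earth model with $\chi$ rough and $h$ rich. Let $(\chi',\M',h')$ be any Earth model that produces the same potential on $\Sp_{R_2}$ at almost every epoch. Then
\[
\chi'=\chi\qquad\text{and}\qquad h_t'-\bar h'=h_t-\bar h\quad\text{for a.e. }t\in T .
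\]
In particular, outside $\BB_{R_0}$ the difference $\Phi_{core}-\Phi'_{core}=\Phi'_{crust}-\Phi_{crust}$ does not depend on the epoch.
\end{thm}

\begin{proof}
Suppose that $\chi\ne\chi'$ and normalize as in \eqref{eq:norm}. By Proposition \ref{prop:transport}, there are $c_*<1$ and $\eps>0$ such that \eqref{eq:T1}--\eqref{eq:T3} are equalities for $x_1>c_*$ and $|\im\omega|<\eps$. For $\omega=\omega_1+i\omega_2$, define the real vector
\[
\eta(\omega)=(\sinh\omega_2,\,-\sin\omega_1,\,\cos\omega_1).
\]
It satisfies
\begin{equation}\label{eq:char}
\zeta(\omega)\cdot\eta(\omega)=0,\qquad\dot\zeta(\omega)\cdot\eta(\omega)=i\cosh\omega_2 .
\end{equation}
Every $\eta\notin\R e_1$ is a positive multiple of $\eta(\omega)$ for exactly one $\omega=\omega(\eta)$. The function $\omega(\eta)$ is smooth and positively homogeneous of degree zero.

Fix $x_0\in\Omega\cap\{x_1>c_*\}$ and $\omega_0$ in the strip, and put $\eta_0=\eta(\omega_0)$. We claim that
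\begin{equation}\label{eq:claim}
W(x_0,\omega_0)\cdot\eta_0=0 .
\end{equation}

\smallskip
\emph{Step 1: an operator that annihilates the left-hand sides.} The zeros of $\omega\mapsto\zeta(\omega)\cdot\eta_0$ are isolated. Choose a small circle $\Gamma$ about $\omega_0$, inside the strip, that avoids them. Let $\psi$ be smooth off the origin, positively homogeneous of degree zero, and equal to $1$ near $\eta_0$. We take its support so small that $\omega(\eta)$ stays strictly inside $\Gamma$ there. For $u\in\A^0$, set
\[
E[u]=\frac1{2\pi i}\oint_\Gamma\frac{\psi(D)}{\omega-\omega(D)}\,u(\cdot,\omega)\dd\omega .
\]
By Cauchy's formula, the Fourier transform of $E[u]$ is $\psi(\eta)\hat u(\eta,\omega(\eta))$. So \eqref{eq:char} gives $E[Xu]=0$ whenever $u,Xu\in\A^0$. The same holds in $H^{-1}$ for every $u\in\A^0$. Moreover, the multipliers in the integral have kernels that are smooth off the diagonal. Consequently,
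\begin{equation}\label{eq:E}
Xu=f\ \text{ in }\{x_1>c_*\}\quad\Longrightarrow\quad E[f]\text{ is smooth near }x_0 .
\end{equation}

\smallskip
\emph{Step 2: the first two equations.} As $Q$ does not depend on $\omega$, we have $E[Q]=\psi(D)Q$. By \eqref{eq:T1} and \eqref{eq:E}, $Q$ is smooth at $(x_0,\eta_0)$.

The following assertions hold uniformly for $\omega\in\Gamma$, on a fixed conic neighborhood of $(x_0,\eta_0)$. For these $\omega$ the operator $X$ is elliptic at $\eta_0$, so $k$ is smooth at $(x_0,\eta_0)$. Lemma \ref{lem:rauch} with $m=r-\frac18$ gives $Qk\in H^{r+3/2}(x_0,\eta_0)$. By \eqref{eq:T2} and ellipticity, $k_2\in H^{r+3/2}(x_0,\eta_0)$. The functions $Q$, $k_2$, $q'$ and $\partial_1k$ thus all belong to $H^{r-9/4}\cap H^{r-1/2}(x_0,\eta_0)$. Since $r\ge6$, we have $r-\frac12<2(r-\frac94)-\frac32$, and Lemma \ref{lem:rauch} yields
\[
Qk_2-\Delta k_2-2q'(\partial_1k-Q)\in H^{r-1/2}(x_0,\eta_0).
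\]
After shrinking the support of $\psi$, we infer from \eqref{eq:T3} and \eqref{eq:E} that $E[W\cdot\nabla q']$ is of class $H^{r-1/2}$ near $x_0$.

\smallskip
\emph{Step 3: roughness.} We apply Lemma \ref{lem:calc} with $m=r-\frac12$, noting that $W$ has components in $\A^{m}$. By part (a) and Cauchy's formula, $E[W\cdot\nabla q']$ differs by an element of $H^{r-1/2}$ from
\[
w(x,D)\,|D|q',\qquad\text{where}\quad w(x,\eta)=i\psi(\eta)\,W\big(x,\omega(\eta)\big)\cdot\frac\eta{|\eta|}.
\]
If \eqref{eq:claim} fails, then $w(x_0,\eta_0)\ne0$, and part (b) gives $q'\in H^{r+1/2}(x_0,\eta_0)$. The same then holds for $q=q'+Q$ and, by Lemma \ref{lem:rauch}, for $\Delta\mu^{1/2}=q\mu^{1/2}$. Hence $\mu^{1/2}\in H^{s+1/2}(x_0,\eta_0)$. One more use of Lemma \ref{lem:rauch} gives $\chi\in H^{s+1/2}(x_0,\eta_0)$, which is excluded because $\chi$ is rough. This proves \eqref{eq:claim}.

\smallskip
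\emph{Step 4: conclusion.} In view of \eqref{eq:char}, we have shown that
\[
k(x_0,\omega)\sinh(\im\omega)+i\,\dot k(x_0,\omega)\cosh(\im\omega)=0\qquad\text{for }|\im\omega|<\eps .
\]
For real $\omega$ this says $\dot k(x_0,\omega)=0$. By holomorphy, $\dot k(x_0,\cdot)$ vanishes on the whole strip, and the identity then forces $k(x_0,\cdot)=0$. As $x_0$ was arbitrary, $Q=Xk=0$ in $\Omega\cap\{x_1>c_*\}$. But $Q$ is continuous and supported in $\overline\Omega$, so it vanishes in all of $\{x_1>c_*\}$. This contradicts $e_1\in\supp Q$.

Therefore $\chi=\chi'$. Subtracting from \eqref{eq:data} its mean over $T$, we now get $\Phi[\chi,0,(h_t-\bar h)-(h_t'-\bar h')]=0$ on $\Sp_{R_2}$. Lemma \ref{lem:static} with $K=\emptyset$ completes the proof.
\end{proof}

\begin{cor}\label{cor:sep}
In the setting of Theorem \ref{thm:main}, assume that $\M=\M'$ outside a non-separating set, as is the case for purely induced magnetizations. Then, at almost every epoch, $\Phi_{core}=\Phi'_{core}$ and $\Phi_{crust}=\Phi'_{crust}$ outside $\BB_{R_0}$.
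\end{cor}

\begin{proof}
Since $\chi=\chi'$, Lemma \ref{lem:static} applies to $\Phi[\chi,\M-\M',h_t-h_t']$.
\end{proof}

The uniqueness of $\chi$ can be phrased without any reference to time. Let
\[
\mathcal V(\chi)=\big\{\Phi[\chi,0,h_0]\big|_{\Sp_{R_2}}:\ h_0\in H^{-1}_\diamond\big\}
\]
be the set of all potentials that can be observed through a crust of susceptibility $\chi$.

\begin{cor}\label{cor:range}
Let $\chi,\chi'\in\X^s$ be greater than $-1$, and let $\chi$ be rough. If $\mathcal V(\chi)\subset\mathcal V(\chi')$, then $\chi=\chi'$.
\end{cor}

\begin{proof}
By the inclusion and Lemma \ref{lem:static}, each $h_0$ determines a unique $Fh_0\in H^{-1}_\diamond$ with $\Phi[\chi',0,Fh_0]=\Phi[\chi,0,h_0]$ on $\Sp_{R_2}$. The linear map $F$ has a closed graph, so it is bounded. Apply Theorem \ref{thm:main} on $T=[0,1]$ to any rich $h$ and to $h'_t=Fh_t$.
\end{proof}

\subsection{Two Cases of Non-Uniqueness}\label{sec:shell}

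In this subsection, $\Omega$ is a spherical shell about the origin. We first show that the static ambiguity in Theorem \ref{thm:main} is unavoidable when the remanence is unrestricted. This is the volumetric counterpart of \cite[Sec.~4.3]{BG}.

\begin{prop}
For every Earth model $(\chi,\M,h)$ and every $h_0\in H^{-1}_\diamond$, there is an $\M_0\in L^2(\Omega,\R^3)$ such that $(\chi,\M+\M_0,h+h_0)$ produces the same data.
\end{prop}

\begin{proof}
Let $\Phi$ be the potential \eqref{eq:core} of $h_0$, multiplied by a smooth radial cutoff that equals $1$ below $\Omega$ and $0$ above $\Omega$. Then $f=\nabla\cdot(\mu\nabla\Phi)+h_0\delta_{\Sp_{R_1}}$ is a continuous function, supported in $\overline\Omega$, with integral zero. Solve $\Delta u=f$ in $\Omega$ with zero Neumann data and put $\M_0=\mathbf 1_\Omega\nabla u$. Then $\nabla\cdot\M_0=f$ in $\R^3$, so $\Phi[\chi,\M_0,h_0]=\Phi$. This potential vanishes on $\Sp_{R_2}$.
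\end{proof}

Second, without any condition on $\chi$, not even the time-varying fields can be separated.

\begin{prop}
Let $(\chi,0,h)$ be an Earth model with $h$ rich and with $\chi$ radial and not identically zero. Then a model $(0,0,h')$ with $h'-\bar h'\ne h-\bar h$ produces the same data.
\end{prop}

\begin{proof}
By symmetry, a core potential $|x|^{-n-1}Y(x/|x|)$ of degree $n$ generates the exterior potential $\theta_n|x|^{-n-1}Y(x/|x|)$, with a constant $\theta_n$. Put $y=\log|x|$ and $\mathfrak q(y)=|x|^2q(x)$. Outside the core we can write $\mu^{1/2}\Phi=\theta_n\,u(y)|x|^{-n-1}Y(x/|x|)$, where $u''-(2n+1)u'=\mathfrak qu$ and $u=1$ above the crust. Equivalently,
\[
u(y)=1+\int_y^\infty\frac{1-e^{-(2n+1)(z-y)}}{2n+1}\,\mathfrak q(z)u(z)\dd z .
\]
Thus $u=1+O(1/n)$. Below the crust, $u$ is the sum of the constant $1+(2n+1)^{-1}\int\mathfrak qu$, which accounts for $\Phi_{core}$, and a multiple of $e^{(2n+1)y}$, which accounts for $\Phi_{crust}$. So this constant equals $1/\theta_n$. With $g=\frac12\log\mu$ as a function of $y$, we have $\mathfrak q=g''+g'+(g')^2$. Hence
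\[
\frac1{\theta_n}=1+\frac1{2n+1}\int(g')^2\dd y+O(n^{-2}).
\]
The $\theta_n$ are therefore bounded, and different from $1$ for large $n$. Define $h'_t$ by multiplying the degree $n$ component of $h_t$ by $\theta_n$. The data are unchanged. By richness, no component of $h-\bar h$ of degree $n\ge1$ vanishes identically, so $h'-\bar h'\ne h-\bar h$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Local knowledge of the magnetization is not needed to separate the time-varying fields of the core and the crust. For a generic crust and a rich secular variation, exterior data determine both, together with the susceptibility at every depth. The only remaining ambiguity in the two fields is a static one. It is due to remanence and is absent when the magnetization is induced.

This is a uniqueness theorem for exact data at infinitely many epochs, in a model with an insulating mantle and a known region $\Omega$. It provides neither a stability estimate nor an algorithm. The effect it exploits is of second order in $\chi$, hence small for terrestrial rocks. We have not tried to optimize the assumption $s\ge8$, which excludes jumps of $\chi$, in particular at the Earth's surface. Discontinuous susceptibilities and quantitative versions for finite, noisy records remain open.

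\appendix
\section{Appendix: Symbols of Finite Regularity}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:calc}]
(a) Up to a constant factor, the Fourier transform of the commutator is
\[
\int\big(\psi(\eta)-\psi(\eta')\big)\hat w(\eta-\eta')\hat u(\eta')\dd\eta' .
\]
Homogeneity gives $|\psi(\eta)-\psi(\eta')|\le C\|\psi\|_{C^1}\min\{1,\jp{\eta-\eta'}/\jp{\eta'}\}$. Therefore
\[
\jp\eta^m|\psi(\eta)-\psi(\eta')|\le C\|\psi\|_{C^1}\big(\jp{\eta-\eta'}^m+\jp{\eta-\eta'}\jp{\eta'}^{m-1}\big).
\]
As $m-1>\frac32$, we have $\|\hat u\|_{L^1}\le C\|u\|_{H^{m-1}}$ and $\|\jp\cdot\hat w\|_{L^1}\le C\|w\|_{H^m}$. Young's inequality yields the claim.

(b) After multiplying $w$ by a cutoff in $x$, we may assume that $w(x,D)u\in H^m(\R^3)$. Let $\varphi(x)$ and $\psi(\eta)$ be cutoffs to a small neighborhood of $x_0$ and a small cone about $\eta_0$. Since $H^m$ is an algebra that is stable under composition with smooth functions vanishing at zero, $w_*=\varphi\psi/w$ is a symbol of the same kind as $w$. Expand both symbols in spherical harmonics of $\eta/|\eta|$. The coefficients decrease rapidly in $H^m$. Hence $w_*(x,D)$ is bounded on $H^m$ and, by (a), the operator $w_*(x,D)w(x,D)-(w_*w)(x,D)$ maps $H^{m-1}$ into $H^m$. It follows that $\varphi\,\psi(D)u\in H^m$.
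\end{proof}

\section{Appendix: the Weighted Estimate}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:carl}]
Let $J=|\nabla\log\rho|=|p-p^*|\,|x-p|^{-1}|x-p^*|^{-1}$. A M\"obius map sending $p$ to $0$ and $p^*$ to $\infty$ identifies $(\R^3\cup\{\infty\})\setminus\{p,p^*\}$, equipped with the metric $J^2\mathrm dx^2$, with the cylinder $\R\times\Sp_1$. The axial coordinate is $y=\log\rho$, and the Kelvin transform gives
\[
J^{-2}\Delta(J^{1/2}w)=J^{1/2}\big(\partial_y^2+\Delta_{\Sp_1}-\tfrac14\big)w .
\]
Conjugate the operator on the right by $e^{ly}$. On the functions $e^{i\kappa y}Y$, with $Y$ a spherical harmonic of degree $n$, it then acts as multiplication by $(i\kappa+l)^2-(n+\frac12)^2$. This number has modulus at least $l/2$ because $l$ is an integer. Thus $J^{-2}\Delta$, regarded as an operator on the cylinder, has an inverse of norm at most $2/l$ on the space defined by
\[
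\|u\|_l^2=\int_{\R^3}|u|^2J^2\rho^{-2l}\dd x<\infty .
\]
Since $J^{-2}\mathbf q$ is bounded, a Neumann series shows that, for large $l$, the equation $J^{-2}(\Delta-\mathbf q)u=J^{-2}f$ has exactly one solution on the cylinder with $\|u\|_l<\infty$. It satisfies $\|u\|_l\le\|J^{-2}f\|_l\le C$.

Near $p$, this solution is harmonic off $p$, and the mean value property gives $|u(x)|=O(|x-p|^{l-1/2})$. So $p$ is a removable singularity. On balls of radius comparable to $1/l$ centered in $K$, the weight $\rho^l$ varies by a bounded factor. The interior $L^2$--$L^\infty$ estimate on these balls gives $|u|\le C_Kl^{3/2}\rho^l$, which proves (a).

A solution $u$ as in (b) has $\|u\|_l<\infty$. It is harmonic near infinity and $O(1/|x|)$ there, so $J^{-1/2}u$ has a removable singularity at the point of the cylinder that corresponds to $\infty$. Hence $u$ is the solution constructed above.
\end{proof}

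\end{document}
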